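\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{A Proof of the Hamburger Theorem\\ by a Single Matrix Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hanusa's Hamburger Theorem expresses a signed count of cycle systems as a small
determinant of path counts. We derive it, in its full weighted form, from one
matrix product. The idea is to subtract a square root of $-I$ from the signed
adjacency matrix in such a way that an acyclic graph remains.
\end{abstract}

\section{Introduction}

In this article we give a short proof of Hanusa's determinant formula for the
cycle systems of a hamburger graph \cite{Han06}. Our graphs are finite and
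directed, and may have parallel edges. To build a \emph{hamburger graph} $H$,
take disjoint acyclic graphs $G_1$ and $G_2$ with \emph{distinguished vertices}
$v_1,\dots,v_k$ and $w_{k+1},\dots,w_{2k}$ respectively. A path of positive
length between distinguished vertices is required to increase the index in
$G_1$ and to decrease it in $G_2$. Then join the two graphs by the edges
\[
e_i\colon v_i\to w_{k+i}
\qquad\text{and}\qquad
e_i'\colon w_{k+i}\to v_i
\qquad(1\le i\le k).
\]

By a \emph{cycle system} we mean a set, possibly empty, of directed cycles no
two of which share a vertex. The \emph{sign} of a cycle system of $H$ is
$(-1)^{l+m}$ if it has $m$ cycles and uses $l$ of the edges $e_i'$. Write $c^+$
and $c^-$ for the numbers of cycle systems of each sign. Let $a_{ij}$ count the
paths from $v_i$ to $v_j$ in $G_1$, and let $b_{ij}$ count the paths from
$w_{k+i}$ to $w_{k+j}$ in $G_2$. Paths of length zero are included, so
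$a_{ii}=b_{ii}=1$. With $A=(a_{ij})$ and $B=(b_{ij})$, the \emph{hamburger
matrix} is
\[
M_H=\begin{bmatrix}A&I_k\\-I_k&B\end{bmatrix}.
\]

\begin{theorem}[The Hamburger Theorem \cite{Han06}]\label{HT}
Every hamburger graph $H$ satisfies $\det M_H=c^+-c^-$.
\end{theorem}

For an example with $k=3$, let $G_1$ be the path $v_1\to v_2\to v_3$, and let
$G_2$ consist of the edge $w_6\to w_4$ and the isolated vertex $w_5$. Then
\[
A=\begin{bmatrix}1&1&1\\0&1&1\\0&0&1\end{bmatrix},\qquad
B=\begin{bmatrix}1&0&0\\0&1&0\\1&0&1\end{bmatrix},\qquad
\det M_H=9.
\]
Eight cycle systems are made of $2$-cycles, and the ninth is the cycle through
$v_1,v_2,v_3,w_6,w_4$. All nine are positive.

The theorem is a counterpart for cycles of the path determinant of Lindstr\"om
\cite{Lin} and of Gessel and Viennot \cite{GV}. It grew out of Brualdi and
Kirkland's Schur complement calculation for the Aztec diamond \cite{BK}. The
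original proof expands $\det M_H$ over systems of closed walks and removes the
unwanted terms by two cancellation arguments. Hanusa later published a second
proof \cite{Han09}, which starts from the cycle expansion of $\det(I-W)$ for an
adjacency matrix $W$. That note is the closest earlier work, and we start from
the same expansion. (I describe the note from memory and have not been able to
consult its text, so I cannot exclude further overlap.) We also use the known
device of multiplying by the path matrix of an acyclic part of the graph, as
Galashin and Pylyavskyy do in \cite[Section~4]{GP}.

What we add is a choice of the acyclic part for which the product displays
$M_H$ itself. The whole passage from $\det(I-W)$ to $\det M_H$ is then
Equation~\eqref{key} below. No walks are cancelled, no vertices are eliminated,
no Schur complement is taken, and the Gessel--Viennot theorem is not used. The
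same equation covers the weighted theorem, including its unrestricted weights
at $i=1$ and $i=k$.

Section~\ref{Outline} presents the product and states the two lemmas that it
needs. Section~\ref{Proof} proves them. Section~\ref{Gen}, which is not part of
the proof, examines what happens when the hypotheses are dropped.

\section{Outline of the Proof of the Hamburger Theorem}\label{Outline}

\subsection{The Hamburger Theorem}

Let the edges of a graph carry weights in a commutative ring $R$; an unweighted
graph has all weights $1$. The weight $\wt$ of a path or a cycle system is the
product of its edge weights. The $(u,v)$ entry of the \emph{adjacency matrix}
is the total weight of the edges from $u$ to $v$. For an acyclic graph, the
$(u,v)$ entry of the \emph{path matrix} is the total weight of the paths from
$u$ to $v$. The following facts are classical; see for instance
\cite[Section~2]{CKT}.

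\begin{lemma}\label{Lem1}
Let $G$ be a weighted graph with adjacency matrix $N$.
\begin{enumerate}
\item[(a)] $\det(I-N)=\sum_{\CC}(-1)^{|\CC|}\wt(\CC)$, where $\CC$ runs over
the cycle systems of $G$ and $|\CC|$ is the number of cycles in $\CC$.
\item[(b)] If $G$ is acyclic with path matrix $P$, then $(I-N)P=I$ and
$\det P=1$.
\end{enumerate}
\end{lemma}

List the vertices of $H$ with $v_1,\dots,v_k,w_{k+1},\dots,w_{2k}$ first. Let
$W$ be the adjacency matrix of $H$ after the weight of each $e_i'$ has been
negated. The negation multiplies the weight of a cycle system by $(-1)^l$, so
Lemma~\ref{Lem1}(a) gives
\begin{equation}\label{cycles}
c^+-c^-=\det(I-W).
\end{equation}

For an invertible diagonal matrix $D=\diag(d_1,\dots,d_k)$, put
\[
J=\begin{bmatrix}0&D\\-D^{-1}&0\end{bmatrix},
\qquad
\widehat J=\begin{bmatrix}J&0\\0&0\end{bmatrix},
\]
where $\widehat J$ has the size of $W$. Pairing index $i$ with $k+i$ splits $J$
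into the blocks
$\left[\begin{smallmatrix}0&d_i\\-d_i^{-1}&0\end{smallmatrix}\right]$. Hence
$J^2=-I$ and $\det(-J)=1$. We will choose $D$ with the following property.

\medskip\noindent
\textbf{Property 1.} The matrix $N=W-\widehat J$ is the adjacency matrix of an
acyclic graph, and the upper left $2k\times2k$ block of its path matrix $P$ is
$M_H-J$.

\medskip
Given Property~1, Lemma~\ref{Lem1}(b) and $J^2=-I$ yield
\begin{equation}\label{key}
(I-W)P=I-\widehat JP
=\begin{bmatrix}I-J(M_H-J)&*\\0&I\end{bmatrix}
=\begin{bmatrix}-JM_H&*\\0&I\end{bmatrix}.
\end{equation}
The left side has determinant $c^+-c^-$, by \eqref{cycles} and $\det P=1$. The
right side has determinant $\det M_H$.

For an unweighted hamburger graph, take $D=I_k$. Then $N$ is the adjacency
matrix of $G_1\cup G_2$ and $M_H-J=\diag(A,B)$, so Property~1 holds by the
definition of $A$ and $B$. Theorem~\ref{HT} therefore follows from
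Lemma~\ref{Lem1} alone. \qed

\subsection{The Weighted Hamburger Theorem}

Now give the edges of $H$ weights in $R$, and write $x_i=\wt(e_i)$ and
$y_i=\wt(e_i')$. In the definitions of $A$, $B$, $c^+$ and $c^-$, count each
path or cycle system with its weight. Set
\[
M_H=\begin{bmatrix}A&D_1\\-D_2&B\end{bmatrix},\qquad
D_1=\diag(x_1,\dots,x_k),\quad D_2=\diag(y_1,\dots,y_k).
\]

\begin{theorem}[The weighted Hamburger Theorem \cite{Han06}]\label{WHT}
If $x_iy_i=1$ for $2\le i\le k-1$, then $\det M_H=c^+-c^-$.
\end{theorem}

The derivations of \eqref{cycles} and \eqref{key} did not depend on the weights
being $1$. So we only need a suitable $D$.

\begin{lemma}\label{Lem2}
Suppose that $k\ge2$, that $x_iy_i=1$ for $2\le i\le k-1$, and that $y_1$ and
$x_k$ are invertible. Then $D=\diag(y_1^{-1},x_2,\dots,x_k)$ has Property~1.
\end{lemma}

\section{Proof of the Hamburger Theorem}\label{Proof}

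\subsection{Proof of Lemma \ref{Lem1}}

Expand $\det(I-N)$ by linearity in the rows, and let $S$ be the set of rows
taken from $-N$. This gives
\[
\det(I-N)=\sum_{S}\ \sum_{\sigma\in\operatorname{Sym}(S)}
(-1)^{|S|}\sgn(\sigma)\prod_{u\in S}N_{u,\sigma(u)}.
\]
A choice of $S$, of $\sigma$, and of an edge $u\to\sigma(u)$ for each $u\in S$
is the same thing as a cycle system $\CC$. Since
$\sgn(\sigma)=(-1)^{|S|-|\CC|}$, part (a) follows.

In an acyclic graph every walk is a path, so sorting the paths of positive
length by their first edge gives $P=I+NP$. The only cycle system is the empty
one, so $\det(I-N)=1$ by (a). This proves (b). \qed

\subsection{Proof of Lemma \ref{Lem2}}

We have $D^{-1}=\diag(y_1,\dots,y_{k-1},x_k^{-1})$. Subtracting $\widehat J$
from $W$ therefore removes every edge between $G_1$ and $G_2$ except two, whose
weights become as follows:
\[
e_1\colon v_1\to w_{k+1}\ \text{ of weight }x_1-y_1^{-1},
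\qquad
e_k'\colon w_{2k}\to v_k\ \text{ of weight }x_k^{-1}-y_k.
\]
Let $G$ be $G_1\cup G_2$ together with these two edges. Its adjacency matrix
is $N$.

Take a walk in $G$ that begins and ends at distinguished vertices, and cut it
at every visit to a distinguished vertex. Each piece is $e_1$, or $e_k'$, or a
path in $G_1$ that increases the index, or a path in $G_2$ that decreases it.
As $k\ge2$, no piece ends at $v_1$ or $w_{2k}$, and no piece begins at
$w_{k+1}$ or $v_k$. Thus no piece can precede or follow $e_1$ or $e_k'$.
\emph{If the walk uses one of these two edges, it consists of that edge alone.}

In particular, neither edge lies on a cycle, so $G$ is acyclic. Moreover, the
paths of $G$ between distinguished vertices are those of $G_1$, those of $G_2$,
and the two single edges. The upper left block of $P$ is therefore
\[
\begin{bmatrix}A&D_1-D\\D^{-1}-D_2&B\end{bmatrix}=M_H-J,
\]
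as required. \qed

\subsection{Proof of Theorem \ref{WHT}}

If $k=1$, the only cycle is formed by $e_1$ and $e_1'$, and both sides equal
$1+x_1y_1$. If $k\ge2$, replace the unrestricted weights $y_1$ and $x_k$ by
indeterminates $s$ and $t$. Lemma~\ref{Lem2} and Equation~\eqref{key} give
$\det M_H=c^+-c^-$ in $R[s^{\pm1},t^{\pm1}]$. Both sides lie in the subring
$R[s,t]$, so we may substitute $s=y_1$ and $t=x_k$. \qed

\section{Generalizations}\label{Gen}

\subsection{Arbitrary Weights}

The proof of Lemma~\ref{Lem2} shows why the indices $1$ and $k$ are exempt from
the condition $x_iy_i=1$. Surplus weight on $e_1$ or $e_k'$ can be left in the
acyclic part, because these edges extend to no longer path between
distinguished vertices there.

At an inner index the condition cannot be omitted. In the example of the
introduction, give $e_i$ and $e_i'$ arbitrary weights and put
$q=\prod_{i=1}^3(1+x_iy_i)$. Direct calculation gives
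\[
c^+-c^-=q+x_3y_1,
\qquad
\det M_H=q+(x_2y_2)\,x_3y_1.
\]

\subsection{Arbitrary Connecting Edges}

Hanusa \cite[Section~6.1]{Han06} asks what happens when the distinguished
vertices of $G_1$ and $G_2$ are joined in an arbitrary way. Let $X_{ij}$ be the
total weight of the edges $v_i\to w_{k+j}$, and let $Y_{ij}$ be that of the
edges $w_{k+i}\to v_j$. Edges of the second kind take over the role of the
$e_i'$ in the definitions of $l$ and $W$. Use
$E=\left[\begin{smallmatrix}0&X\\-Y&0\end{smallmatrix}\right]$ in place of $J$,
and let $P$ be the path matrix of $G_1\cup G_2$. The first equality in
\eqref{key}, which is the step found in \cite{GP}, still holds and gives
\begin{equation}\label{general}
c^+-c^-=\det\begin{bmatrix}I_k&-XB\\YA&I_k\end{bmatrix}=\det(I_k+YAXB).
\end{equation}

In Hanusa's counterexample to the direct extension of Theorem~\ref{HT}, the two
halves are the paths $v_1\to v_2\to v_3$ and $w_6\to w_5\to w_4$. Here $X=I_3$
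and $Y$ is the matrix of the transposition $(2\ 3)$, so $E^2\ne-I$. There are
ten cycle systems, while
$\det\left[\begin{smallmatrix}A&X\\-Y&B\end{smallmatrix}\right]=-5$. Exactly
two of the ten are negative, namely those containing the cycle through
$v_2,w_5,v_3,w_6$. Equation~\eqref{general} gives the correct signed count,
\[
\det\begin{bmatrix}4&2&1\\1&2&1\\2&2&2\end{bmatrix}=6=8-2.
\]

\subsection{Conclusion}

The hypotheses of the Hamburger Theorem have separate roles. Acyclicity reduces
$\det(I-W)$ to a determinant of order $2k$. The pairing of $e_i$ with $e_i'$
supplies the relation $J^2=-I$, which turns that determinant into $\det M_H$.
The ordering of the distinguished vertices is used only to free the weights at
the two ends.

\begin{thebibliography}{9}

\bibitem{BK}
Richard A. Brualdi and Stephen Kirkland.
\newblock Aztec diamonds and digraphs, and Hankel determinants of Schr\"oder
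numbers.
\newblock \emph{J. Combin. Theory Ser. B}, 94:334--351, 2005.

\bibitem{CKT}
Sylvain Carrozza, Thomas Krajewski, and Adrian Tanasa.
\newblock Using Grassmann calculus in combinatorics:
Lindstr\"om--Gessel--Viennot lemma and Schur functions.
\newblock arXiv:1604.06276, 2016.

\bibitem{GP}
Pavel Galashin and Pavlo Pylyavskyy.
\newblock Linear recurrences for cylindrical networks.
\newblock arXiv:1704.05160, 2017.

\bibitem{GV}
Ira Gessel and Xavier G. Viennot.
\newblock Binomial determinants, paths, and hook length formulae.
\newblock \emph{Adv. in Math.}, 58:300--321, 1985.

\bibitem{Han06}
Christopher R. H. Hanusa.
\newblock A Gessel--Viennot-type method for cycle systems in a directed graph.
\newblock \emph{Electron. J. Combin.}, 13(1):\#R37, 2006.
\newblock Section numbers refer to arXiv:math/0512060.

\bibitem{Han09}
Christopher R. H. Hanusa.
\newblock Applying a combinatorial determinant to count weighted cycle systems
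in a directed graph.
\newblock \emph{Discrete Math.}, 309:1746--1748, 2009.

\bibitem{Lin}
Bernt Lindstr\"om.
\newblock On the vector representations of induced matroids.
\newblock \emph{Bull. London Math. Soc.}, 5:85--90, 1973.

\end{thebibliography}

\end{document}
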